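# Distances from infinity in Boltzmann planar maps with arbitrary face degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every critical infinite Boltzmann planar map has a single horofunction, given by the labels of its infinite mobile, and that all its geodesic rays pass through a common set of vertices of explicit positive density. Uniqueness of the horofunction and coalescence of rays were known for the uniform infinite quadrangulation and triangulation. We assume neither bipartiteness nor any moment or tail condition on the face degrees. We also treat the condensation phase of bipartite maps. This confirms, for all weights, the expectation of Björnberg and Stefánsson that the infinite mobile can be recovered from the map.

## 1 Introduction

The aim of this paper is to describe the graph distance near infinity in the local limits of Boltzmann planar maps.

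A planar map is a connected graph drawn on the sphere without crossings, considered up to orientation-preserving homeomorphism. The first local limits of large random maps were the uniform infinite planar triangulation (UIPT) of Angel and Schramm [AS] and the uniform infinite planar quadrangulation (UIPQ) of Krikun [Kr05]. Both belong to a much larger family. Give a weight $q_k$ to each face of degree $k$, and sample a large map proportionally to the product of these weights. Stephenson [St] proved that a local limit $M_\infty$ exists for every *critical* weight sequence. Björnberg and Stefánsson [BS] proved that a local limit exists for every bipartite weight sequence, critical or not. The family contains the $p$-angulations for all $p\ge3$, and also the infinite versions of the maps with large faces of Le Gall and Miermont [LGM], whose large-scale geometry is not Brownian.

These limits are built from an infinite labelled tree, called a mobile. In a finite map, the labels $\ell$ are distances to a marked vertex, but this vertex disappears in the limit. For the UIPQ, Curien, Ménard and Miermont [CMM] showed that the labels keep a metric meaning. Almost surely,

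$$\ell(u)-\ell(v)=\lim_{z\to\infty}\big(d(u,z)-d(v,z)\big)\qquad\text{for all vertices }u,v, \tag{$*$}$$

where $d$ is the graph distance and the limit means that equality holds for all but finitely many $z$. The existence of this limit in the UIPQ was first observed by Krikun [Kr08].

Curien and Ménard [CM] later proved that the limit exists in the UIPT, using the skeleton decomposition. There are related results for the half-planar quadrangulation [CC, BMR] and the Brownian plane [CLG], and Guitter [Gu] studied the finite Voronoi cell of two nearby vertices in large quadrangulations. For general bipartite weights, Björnberg and Stefánsson wrote that they expect the mobile to be recoverable from the map [BS, Section 1.2]. To our knowledge, $(*)$ was not known for $p$-angulations with $p\geq5$, nor for any map with large faces.

We prove $(*)$ for **every** critical weight sequence (Theorem 1), and for **every** bipartite weight sequence (Theorem 3). In the critical case we also show that all geodesic rays share a set of vertices of positive density, and we identify this density (Theorem 2).

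We keep the plan of [CMM], which combines a confluence of geodesics towards a given vertex with a coalescence of geodesics towards infinity, in the spirit of Le Gall's work [LG]. The minimal geodesic and the regenerative set of Section 3.2 also come from [CMM]. However, that paper relies on two inputs that are not available in our setting, and we replace both.

- The first is the construction of the UIPQ from a tree with positive labels [CD, Me]. We use instead a resampling argument, which shows that two distant parts of a large mobile are unlikely to both come close to the minimal label.
- The second is a pair of tail estimates derived from the Brownian snake. We show that one estimate suffices: the minimal label of a finite Boltzmann mobile is integrable. We obtain it from the continued fraction of Bouttier and Guitter [BG12] and an extremal property of orthogonal polynomials.

Our argument gives no rate of convergence in $(*)$. We also leave aside weights that are neither critical nor bipartite, since the limit theorems we rely on do not cover them.

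Section 2 recalls the construction of $M_\infty$ and states the results. Section 3 studies geodesics and proves Theorems 1 and 2, assuming two lemmas that are established in Section 4. Section 5 deals with the non-critical cases.

## 2 The infinite Boltzmann map and its mobile

### 2.1 Finite and infinite maps

A map is *rooted* if it has a distinguished oriented edge, and *pointed* if it has a distinguished vertex. The origin of the root edge is the root vertex. A sequence of rooted maps converges locally if, for each radius, the balls around the root vertex are eventually constant.

A *weight sequence* is a sequence $\mathbf q=(q_k)_{k\ge1}$ of non-negative numbers with $q_k>0$ for some $k\ge3$. It is *bipartite* if $q_k=0$ for all odd $k$. The weight of a finite map is $w(m)=\prod_f q_{\deg f}$, the product being over its faces. The sequence is *admissible* if the total weight of rooted and pointed maps is finite. In that case $M_n$ denotes a rooted map with $n$ vertices, chosen proportionally to $w$. We only consider values of $n$ for which this makes sense.

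### 2.2 Mobiles

We use the mobiles of [BDG04], in the form given in [BG12, Section 2.2]. A *mobile* is a plane tree whose vertices are black vertices, white vertices or flags. White vertices and flags carry an integer label $\ell$, and we call them labelled vertices of type $\circ$ and $\diamond$ respectively. Each edge joins a black vertex to a labelled one, and flags have degree two.

The clockwise sequence of neighbours of each black vertex must match the down-steps and level steps of a closed path with steps in $\{-1,0,1\}$. A step from $l$ to $l-1$ matches a white vertex with label $l$, and a step from $l$ to $l$ matches a flag with label $l$. The black vertex has weight $q_k$, where $k$ is the length of the path, and $w(\theta)$ is the product of these weights.

A mobile *of type $\circ$* is rooted at a corner of a white vertex. A mobile *of type $\diamond$* is rooted at a flag, which exceptionally has degree one. We denote the root by $\varnothing$.

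For a labelled vertex $v$, let $\theta_v$ be the mobile formed by $v$ and its descendants. Let $\theta^v$ be the tree obtained from $\theta$ by deleting the strict descendants of $v$. We write $|\theta|$ for the number of white vertices, and we define the *depth* of $\theta$ by

$$\Delta(\theta)=\ell(\varnothing)-\min\{\ell(v): v\text{ white}\},$$

with $\Delta(\theta)=-\infty$ if there is no white vertex.

### 2.3 The Bouttier–Di Francesco–Guitter correspondence

Let $\theta$ be a finite mobile of type $\circ$, not reduced to its root. List the corners of its labelled vertices in clockwise contour order. The label decreases by at most one after a white corner, and does not decrease after a flag corner.

The *successor* $\sigma(c)$ of a white corner with label $l$ is the next white corner with label $l-1$. The successor of a flag corner with label $l$ is the next white corner with label $l$. If there is no such corner, the successor is an extra vertex $\rho$, whose label is one less than the minimal white label. We will often use two consequences of this definition:

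- all corners between $c$ and $\sigma(c)$ have label at least $\ell(\sigma(c))$, with strict inequality for white corners other than $\sigma(c)$;
- the $i$-th iterated successor of a white corner $c$ is the first white corner after $c$ with label $\ell(c)-i$.

Draw an arc from each corner to its successor, merge the two arcs of each flag into one edge, and erase the mobile. This gives a map $\Phi(\theta)$ whose vertices are $\rho$ and the white vertices. It is rooted at the arc leaving the root corner.

By [BDG04], $\Phi$ is a weight-preserving bijection from such mobiles with root label $0$ onto the rooted and pointed maps whose root edge leads one step closer to $\rho$. Moreover,

$$d(\rho,v)=\ell(v)+\Delta(\theta)+1. \tag{1}$$

Faces correspond to black vertices, and the closed path of a black vertex lists the labels around its face. The other root edges are obtained by reversing the orientation, or by rooting the mobile at a flag of degree two.

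**Lemma 1.** *Let $v\ne\varnothing$ be a labelled vertex of $\theta$. Every edge of $\Phi(\theta)$ joining a white vertex of $\theta_v$ to a vertex outside $\theta_v$ has an endpoint with label at most $\ell(v)$.*

*Proof.* This is clear if $\rho$ is an endpoint. Otherwise, the edge contains an arc from a corner $c$ to $\sigma(c)$ with exactly one end in $\theta_v$. The corners of $\theta_v$ form an interval that begins and ends at $v$. Hence $[c,\sigma(c)]$ contains a corner of $v$, and $\ell(\sigma(c))\le\ell(v)$. ∎

**Infinite case.** Let $\theta$ be a locally finite mobile with a unique infinite line of descent, called the *spine*. Assume that the labels of the white spine vertices are unbounded below. The corners are then ordered like $\mathbb Z$: the contour comes down the right side of the spine and goes up its left side. Every corner has a successor, so the construction defines an infinite map $\Phi(\theta)$ with no extra vertex. This map is locally finite and its faces are finite. Any two chains of successors eventually merge.

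The map has one end. Indeed, given a finite set $W$ of vertices, choose a white spine vertex $s$ such that $W$ lies outside $\theta_s$ and $\ell(s)<\min_W\ell$. The chains of successors started in $\theta_s$ avoid $W$ and merge, and only finitely many vertices lie outside $\theta_s$.

### 2.4 Random mobiles

Let $\mathbf q$ be admissible. Denote by $R$ and $S$ the total weights of the finite mobiles of type $\circ$ and $\diamond$ with root label $0$. The mobile reduced to a white vertex has weight $1$. Let $\mathbb P^\circ$ and $\mathbb P^\diamond$ be the normalized measures. In the bipartite case $S=0$, and everything said about flags should be ignored. Otherwise, with positive probability a labelled vertex of either type has a grandchild of the other type.

Because weights are products, we have the *branching property*: given $\theta^v$, where $v$ is a labelled vertex of type $a$, the mobile $\theta_v$ has law $\mathbb P^a$. Here and below, such identities hold up to a shift of the labels. In particular, the white vertices form a Galton–Watson tree for the ancestor relation. The sequence $\mathbf q$ is *critical* if this tree has mean offspring one. This agrees with the usual definition by a spectral radius [Mi], see [St, Proposition 2.1]. In that case $\mathbb E^\circ|\theta|=\infty$.

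For critical $\mathbf q$, let $\hat{\mathbb P}^a$ be the size-biased version of $\mathbb P^a$ constructed in [St, Section 3]. It is a law on infinite mobiles with one spine, and for every function $G\geq 0$,

$$\hat{\mathbb E}^a\Big[\sum_{v\text{ on the spine, of type }a}G(\theta^v,v)\Big]=\mathbb E^a\Big[\sum_{v\text{ of type }a}G(\theta^v,v)\Big]. \tag{2}$$

The subtrees off the spine are independent finite mobiles with the laws above. A white vertex has a geometric number of children, and size-biasing produces two independent geometric numbers of children on the two sides of the spine. Therefore, given the rest of the tree, a white spine vertex and its descendants to the left of the spine form a mobile with law $\mathbb P^\circ$.

**Theorem** (Stephenson [St, Section 6]). *If $\mathbf q$ is critical, then $M_n$ converges locally in distribution to $M_\infty=\Phi(\theta_\infty)$. Here $\theta_\infty$ is a locally finite random mobile with one spine, given with an orientation of the root edge. The labels of its white spine vertices are unbounded below, and the subtree above the $i$-th of these vertices has law $\hat{\mathbb P}^\circ$ for every $i$.*

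The law of $M_n$ is invariant under moving the root edge along a simple random walk, and so is the law of $M_\infty$. Thus any almost sure property of the root vertex of $M_\infty$ holds almost surely at all vertices. The proof in [CMM, Section 6.1] does not use the face degrees.

### 2.5 The main results

**Theorem 1.** *For every critical weight sequence, $(*)$ holds almost surely in $M_\infty$.*

A *horofunction* is a pointwise limit of functions $d(\cdot,z_n)-d(o,z_n)$, where $o$ is the root vertex and $z_n\to\infty$.

**Corollary 2.** *Almost surely, $\ell-\ell(o)$ is the only horofunction of $M_\infty$. The mobile $\theta_\infty$ is a measurable function of $M_\infty$.*

The second assertion holds because $(*)$ determines the labels, and the inverse of $\Phi$ rebuilds the mobile from the labelled map by a local rule in each face.

A *geodesic ray* is an infinite path $\gamma$ such that $d(\gamma(i),\gamma(j))=|i-j|$ for all $i,j$. An infinite path along which the label decreases by one at each step is called a *proper ray*. It is a geodesic ray, since labels vary by at most one along an edge. Let $\mathrm{Cut}(u)$ be the set of vertices that lie on every geodesic ray started from $u$.

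**Theorem 2.** *Let $\mathbf q$ be critical. Almost surely, every geodesic ray of $M_\infty$ is proper. Moreover, for all vertices $u,v$, the sets $\mathrm{Cut}(u)$ and $\mathrm{Cut}(v)$ differ by finitely many vertices, and*

$$\lim_{n\to\infty}\frac1n\,\#\{p\in \mathrm{Cut}(u): d(u,p)\le n\}=\delta:=\prod_{k\ge1}\mathbb P^\circ(\Delta<k)>0 .$$

For quadrangulations, $\mathbb P^\circ(\Delta<k)=\frac{k(k+3)}{(k+1)(k+2)}$ by [BDG03], so that $\delta=1/3$. Compare the law of the number of geodesic points computed in [BG08].

**Theorem 3.** *For every bipartite weight sequence, admissible or not, the local limit of [BS] almost surely satisfies $(*)$. It also contains an infinite set of vertices such that each geodesic ray visits all but finitely many of them.*

In particular, Corollary 2 extends to all bipartite weights.

## 3 Geodesics in the infinite Boltzmann map

Throughout Sections 3 and 4, the sequence $\mathbf q$ is critical.

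### 3.1 Confluence towards a vertex

**Proposition 3.** *Almost surely, for every vertex $u$ of $M_\infty$ and every $r\ge1$, there is a vertex $p$ with $d(u,p)=r$ such that $d(u,z)=r+d(p,z)$ for all but finitely many $z$.*

We need the following lemma, which is proved in Section 4.1.

**Lemma 4.** *For all $r\ge1$ and $\varepsilon>0$, there are positive integers $K$ and $k_0$ such that, for $a\in\{\circ,\diamond\}$ and $k\ge k_0$,*

$$\mathbb P^a(|\Delta-k|<r)\le\varepsilon\,\mathbb P^a(k<\Delta\le k+K).$$

The idea of the proof of Proposition 3 is as follows. If the proposition fails, then in a large mobile two disjoint subtrees nearly tie for the minimal label. By Lemma 4, it is much more likely that one of them goes slightly deeper than the other. Summing over the level at which the subtrees are cut gives a contradiction.

*Proof of Proposition 3.* It is enough to treat the root vertex $o$. Suppose that the statement fails for $o$ and some fixed $r$ on an event $\mathcal F$ of positive probability, and put $\alpha=\mathbb E[\mathbf 1_{\mathcal F}/\deg o]>0$. Take $K$ and $k_0$ from Lemma 4 with $\varepsilon=\alpha/20$, and let $L=k_0+r$.

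*Step 1: a local event.* Given integers $L<J<N<H$, call a pointed map $(m,\rho)$ *bad* if the following conditions hold, where distances are measured from $\rho$.

- (B1) No vertex $p$ at distance $r$ satisfies $d(p,z)=H-r$ for all $z$ at distance $H$.
- (B2) No face has both a vertex at distance at most $L$ and a vertex at distance more than $J$.
- (B3) Any two vertices at distance $H$ are joined by a path that stays at distance more than $N$.

This is an open condition for the local topology around $\rho$.

On $\mathcal F$, the pointed map $(M_\infty,o)$ satisfies (B1) for every $H>r$. Since faces are finite, we can fix $J$ so that (B2) fails with probability at most $\alpha/4$. We then set $N=2J+K$. Since $M_\infty$ has one end, we can fix $H$ so that (B3) fails with probability at most $\alpha/4$. With these choices,

$$\mathbb E\big[\mathbf 1_{\{(M_\infty,o)\text{ is bad}\}}/\deg o\big]\ge\alpha/2 .$$

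*Step 2: moving the root.* Under $\mathbb P^\circ$, let $\mathcal E$ be the event that $(\Phi(\theta),\rho)$ is bad and $d(\rho,\varnothing)>H$. Let $Z_n$ be the total weight of rooted maps with $n$ vertices. The mobiles with $|\theta|=n-1$ have total weight at most $nZ_n$.

To bound from below the weight of those in $\mathcal E$, choose a uniform oriented edge leaving $\rho$ and regard it as the new root. Every vertex outside the ball $B_H$ of radius $H$ around $\rho$ has an edge leading towards $\rho$. So the old root edge has at least $n-\#B_H$ possible positions, where $\#B_H$ is the number of vertices of the ball. Hence

$$\mathbb P^\circ\big(\mathcal E\,\big|\,|\theta|=n-1\big)\ge\mathbb E\Big[\Big(1-\frac{\#B_H}{n}\Big)\frac{\mathbf 1_{\{(M_n,o)\text{ is bad}\}}}{\deg o}\Big],$$

where on the right $B_H$ is the ball around the root vertex $o$ of $M_n$. By local convergence, the right side has lower limit at least $\alpha/2$. Averaging over the sizes gives

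$$\liminf_{n\to\infty}\mathbb P^\circ\big(\mathcal E\,\big|\,|\theta|\ge 2n\big)\ge\alpha/2. \tag{3}$$

*Step 3: bad maps have ties at many levels.* For $t\ge1$, let $\mathcal L_t$ be the set of labelled vertices with label at most $-t$ whose strict labelled ancestors all have label more than $-t$. The mobiles $\theta_v$, $v\in\mathcal L_t$, are disjoint. Write $\Delta=\Delta(\theta)$ and $h(v)=\ell(v)+\Delta+1$. By (1), $h$ is the distance to $\rho$ on white vertices.

Assume that $\mathcal E$ holds. Fix $j$ with $J\le j\le N$, and let $t=\Delta+1-j$, which is at least $1$. The set $\mathcal L_t$ consists of the first vertices with $h\le j$ along the lines of descent. A vertex $v\in\mathcal L_t$ has a common black neighbour with its grandparent, at which $h>J$. So (B2) gives

$$L<h(v)\le j\qquad\text{for all }v\in\mathcal L_t. \tag{4}$$

Every white vertex with $h\le r$ belongs to $\theta_v$ for some $v\in\mathcal L_t$. We claim that at least two of these mobiles contain such a vertex.

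Suppose instead that all these vertices lie in a single $\theta_v$. The root $\varnothing$ is outside $\theta_v$. By following its successors and then using (B3), we can join it to any vertex $z$ with $h(z)=H$ by a path on which $h>N\geq h(v)$. By Lemma 1, every such $z$ is outside $\theta_v$. The chain of successors from a corner of $z$ then reaches the first white corner of $\theta_v$ with $h=r$ after $H-r$ steps. This corner does not depend on $z$, which contradicts (B1). The claim follows.

*Step 4: resampling.* Fix $n$. For a labelled vertex $v$, put $k(v)=\Delta(\theta^v)+\ell(v)$. This is the depth that $\theta_v$ must have in order to reach exactly the minimal white label of $\theta^v$. Call a pair $(t,v)$ *eligible* if

$$v\in\mathcal L_t,\qquad |\theta^v|\ge n,\qquad k(v)\ge k_0,\qquad \Delta(\theta^v)-t\le N .$$

Let $X$ be the number of eligible pairs with $|\Delta(\theta_v)-k(v)|<r$. Let $Y$ be the number of eligible pairs with $k(v)<\Delta(\theta_v)\le k(v)+K$. Eligibility and $k(v)$ depend only on $t$ and $(\theta^v,v)$. So the branching property and Lemma 4 give

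$$\mathbb E^\circ X\le\varepsilon\,\mathbb E^\circ Y. \tag{5}$$

We first bound $Y$ from above. If $(t,v)$ is counted by $Y$, then $\theta_v$ contains all the white vertices of minimal label, so $v$ is determined by $t$. Moreover $t\le-\ell(v)<\Delta$ and $\Delta\le\Delta(\theta^v)+K\le t+N+K$. This leaves at most $N+K$ values of $t$, and therefore

$$Y\le(N+K)\,\mathbf 1_{\{|\theta|\ge n\}}.$$

We next bound $X$ from below. Assume that $\mathcal E$ holds and that $|\theta|\ge2n$, and take $j$ and $t$ as in Step 3. Of the two mobiles found there, one contains at most half of the white vertices of $\theta$. Call it $\theta_v$, so that $|\theta^v|\ge n$.

Both $\theta_v$ and $\theta^v$ have their minimal white label in $[-\Delta,-\Delta+r-1]$. Hence $|\Delta(\theta_v)-k(v)|<r$. By (4) we have $k(v)\ge h(v)-r>k_0$, and clearly $\Delta(\theta^v)-t\le j-1<N$. Thus $(t,v)$ is counted by $X$. Since this holds for every $j$ between $J$ and $N$,

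$$X\ge(N-J)\,\mathbf 1_{\mathcal E\cap\{|\theta|\ge2n\}}.$$

We chose $N$ so that $N+K=2(N-J)$. So (5) yields

$$\mathbb P^\circ(\mathcal E,\ |\theta|\ge2n)\le2\varepsilon\,\mathbb P^\circ(|\theta|\ge n).$$

Finally, $\mathbb P^\circ(|\theta|\ge n)\le4\,\mathbb P^\circ(|\theta|\ge2n)$ for infinitely many $n$, since otherwise $\mathbb E^\circ|\theta|$ would be finite. For these $n$, the conditional probability in (3) is at most $8\varepsilon=2\alpha/5$. This contradicts (3). ∎

### 3.2 Coalescence of proper rays

In this section only white corners are considered. A proper ray uses only arcs from white corners to their successors.

Let $s$ be the $i$-th white spine vertex of $\theta=\theta_\infty$, for some fixed $i\geq2$, and shift the labels so that $\ell(s)=0$. By *left corners* we mean the corners of $\theta_s$ on the left of the spine. They form a half-line in the contour order. Its first element is a corner of $s$, which we call $a_0$.

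#### 3.2.1 The minimal geodesic

Following [CMM], we define a proper ray $(x_n)_{n\ge0}$ that always leaves a vertex by its last corner. Let $x_0=s$. Given $x_n$, let $b_n$ be its last corner, let $a_{n+1}=\sigma(b_n)$, and let $x_{n+1}$ be the vertex of $a_{n+1}$. Then $\ell(x_n)=-n$. Let $A_n$ be the finite mobile formed by $x_n$ and its descendants to the left of the spine.

**Lemma 5.** *The strict white ancestors of $x_n$ in $\theta_s$ have labels greater than $-n$, and $a_n$ is the first left corner of $x_n$. In particular, the corners of $A_n$ are those of $[a_n,b_n]$.*

*Proof.* We argue by induction, the case $n=0$ being clear. Let $y$ be either $x_{n+1}$ or one of its white ancestors in $\theta_s$, and suppose that $y$ has a left corner $c<a_{n+1}$. If $c>b_n$, then $\ell(y)\ge-n$ by the definition of $\sigma(b_n)$. If $c\le b_n$, then $y$ is $x_n$ or an ancestor of $x_n$, and again $\ell(y)\ge-n$. Every strict ancestor has such a corner $c$, while $x_{n+1}$ cannot have one because its label is $-n-1$. ∎

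Let $\mathcal R$ be the set of $n\ge0$ such that $a_n$ is the first left corner with label $-n$. The corners strictly between $b_j$ and $a_{j+1}$ have labels at least $-j$. Hence

$$\mathcal R=\{n\ge0:\ j+\Delta(A_j)<n\text{ for all }0\le j<n\}. \tag{6}$$

#### 3.2.2 Regeneration and visits to the spine

The next lemma is proved in Section 4.2.

**Lemma 6.** *We have $\delta=\prod_{k\geq1}\mathbb P^\circ(\Delta<k)>0$. Consequently $\sum_{k\ge1}\mathbb P^\circ(\Delta\ge k)<\infty$.*

**Lemma 7.** *Almost surely, $\mathcal R$ has asymptotic density $\delta$, and the set $\mathcal S=\{n:x_n\text{ is on the spine}\}$ is finite.*

*Proof.* Fix $n$. Replacing $A_n$ by any other finite mobile with the same root label does not change $x_n$, the set $\mathcal S$, or the mobiles $A_j$ for $j\neq n$. Given the rest of the tree, a white vertex and its descendants to the left of the spine have law $\mathbb P^\circ$, whether or not this vertex is on the spine. Summing over the possible positions of $x_n$, we see that $A_n$ has law $\mathbb P^\circ$ and is independent of $(\mathcal S,(A_j)_{j\ne n})$. So the $A_n$ are i.i.d. and independent of $\mathcal S$.

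By (6), $\mathcal R$ is then a renewal set independent of $\mathcal S$, and

$$\mathbb P(n\in\mathcal R)=\prod_{k=1}^n\mathbb P^\circ(\Delta<k)$$

decreases to $\delta>0$. Thus $\mathcal R$ is recurrent with mean gap $1/\delta$, and it has density $\delta$ by the law of large numbers.

Now apply (2) to the indicator that $\ell(v)=-n$ and that all white corners visited from the root corner before reaching $v$ have labels greater than $-n$. In a finite mobile there is exactly one such $v$ if $\Delta\ge n$, and none otherwise. This gives the identity

$$\mathbb P(\text{the first left corner with label }-n\text{ belongs to a spine vertex})=\mathbb P^\circ(\Delta\ge n).$$

The event on the left contains $\{n\in\mathcal R\cap\mathcal S\}$. By independence, $\delta\,\mathbb P(n\in\mathcal S)\le\mathbb P^\circ(\Delta\ge n)$. We conclude by Lemma 6 and the Borel–Cantelli lemma. ∎

**Proposition 8.** *Almost surely, there is $n_0$ with the following property. Every proper ray started from $s$, or from a vertex outside $\theta_s$, visits $x_n$ for all $n\in\mathcal R$ with $n\ge n_0$.*

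*Proof.* Let $m=\max\mathcal S$. Let $B$ be the finite set of white vertices that do not descend from the spine child of $x_m$. It contains all the starting points under consideration, and its corners form an interval that ends with $b_m$.

For $n>m$, let $U_n$ consist of $x_n$ and of the white vertices with label $-n$ all of whose corners lie in $(b_m,a_n)$. Since $x_n$ is not on the spine, all corners of the vertices of $U_n$ lie in $(b_m,b_n]$. We show that a proper ray cannot leave

$$U=B\cup\bigcup_{n>m}U_n .$$

Let $c$ be a corner of a vertex $y\in U$, and let $y'$ be the vertex of $\sigma(c)$. If $\sigma(c)\le b_m$, then $y'\in B$. Otherwise write $\ell(y')=-n$. There are two cases.

- If $y\in B$, then $c\le b_m<\sigma(c)$. So $\ell(c)\le\ell(b_m)=-m$, whence $n>m$ and $c<a_n$.
- If $y\notin B$, then $y\in U_{n-1}$. So again $n>m$ and $c\le b_{n-1}<a_n$.

As $a_n$ has label $-n$, in both cases $\sigma(c)\in(b_m,a_n]$. If $y'=x_n$, we are done. If not, Lemma 5 shows that $y'$ is not an ancestor of $x_n$. A vertex with a corner in $(b_m,a_n)$ that is not an ancestor of $x_n$ is off the spine and has all its corners in that interval. Thus $y'\in U_n$.

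For $n\in\mathcal R$ with $n>m$, we have $U_n=\{x_n\}$. If moreover $-n<\min_B\ell$, then $x_n$ is the only vertex of $U$ with label $-n$, and every proper ray started in $B$ must visit it. ∎

### 3.3 End of the proofs of Theorems 1 and 2

*Proof of Theorem 1.* Almost surely, Proposition 3 holds, and Lemma 7 and Proposition 8 hold for all choices of $s$ simultaneously. Given $u$ and $v$, choose $s$ so that both lie outside $\theta_s$. Then there is a vertex $p\notin\{u,v\}$ that lies on every proper ray from $u$ and on every proper ray from $v$.

Apply Proposition 3 to $u$ with $r=\ell(u)-\ell(p)$, and call $p'$ the vertex that it provides. If $z$ is far enough along a proper ray from $u$, then some geodesic from $u$ to $z$ passes through $p'$. Since $d(u,z)=\ell(u)-\ell(z)$, the label decreases at each step of this geodesic, so it extends to a proper ray. The $r$-th vertex of this ray must be $p$. Hence $p'=p$, and

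$$d(u,z)=\ell(u)-\ell(p)+d(p,z)\qquad\text{for all but finitely many }z.$$

The same holds with $v$ in place of $u$. Subtracting the two identities gives $(*)$. ∎

*Proof of Theorem 2.* Let $\gamma$ be a geodesic ray. Letting $z\to\infty$ along $\gamma$ in $(*)$ gives $\ell(\gamma(0))-\ell(\gamma(i))=i$, so $\gamma$ is proper.

The union of the geodesic rays from $u$ is therefore

$$\mathrm{Ray}(u)=\{z:d(u,z)=\ell(u)-\ell(z)\}.$$

A vertex belongs to $\mathrm{Cut}(u)$ if and only if it is the only element of $\mathrm{Ray}(u)$ with its label. By $(*)$, the sets $\mathrm{Ray}(u)$ and $\mathrm{Ray}(v)$ differ by finitely many vertices. So do $\mathrm{Cut}(u)$ and $\mathrm{Cut}(v)$.

It remains to compute the density for $u=s$. By Proposition 8, $x_n\in\mathrm{Cut}(s)$ for all large $n\in\mathcal R$. If $n\notin\mathcal R$, the $n$-th successor of $a_0$ comes before $a_n$, so by Lemma 5 it is not a corner of $x_n$. In that case $\mathrm{Ray}(s)$ contains two vertices with label $-n$. Lemma 7 completes the proof. ∎

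## 4 The depth of a Boltzmann mobile

The tail of $\Delta$ is understood under regularity assumptions on bipartite weights. See [Le] for the generic case and [CMR] for the stable scaling limit. The two lemmas proved here are cruder, but they need nothing beyond criticality.

### 4.1 Proof of Lemma 4

Fix a type $a$, and write $g_k=\mathbb P^a(\Delta=k)$. For $i\ge1$, let $\mathcal H_i$ be the set of vertices of type $a$ and label $-i$ that have no strict ancestor with this type and this label. By (2),

$$\upsilon_i:=\mathbb E^a[\#\mathcal H_i]=\hat{\mathbb P}^a(\text{the spine has a vertex of type }a\text{ with label }-i).$$

The labels of the spine vertices of type $a$ are unbounded below. For white vertices, this is part of Stephenson's theorem. For flags it follows from the conditional Borel–Cantelli lemma: after each white spine vertex, with a fixed positive probability, the next labelled spine vertex is a flag at a bounded label difference. Hence $\sum_{i\geq1}\upsilon_i=\infty$.

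Consider the events

$$\{v\in\mathcal H_i,\ \Delta(\theta^v)<k+i,\ \Delta(\theta_v)=k\}.$$

They are disjoint for distinct $v$, and each of them implies $\Delta(\theta)=k+i$. By the branching property,

$$g_{k+i}\ge g_k\,\mathbb E^a\big[\#\{v\in\mathcal H_i:\Delta(\theta^v)<k+i\}\big].$$

The last expectation increases to $\upsilon_i$ as $k\to\infty$. Choose $K'$ such that $\sum_{i=r}^{K'}\upsilon_i>2r/\varepsilon$. Then for all large $k$ and all $|b|<r$,

$$g_{k+b}\le\frac{\varepsilon}{2r}\sum_{i=r}^{K'}g_{k+b+i}\le\frac{\varepsilon}{2r}\,\mathbb P^a(k<\Delta\le k+K'+r).$$

Summing over $b$ gives the result for type $a$. We take the larger of the constants obtained for the two types. ∎

### 4.2 Proof of Lemma 6

Put $R_k=R\,\mathbb P^\circ(\Delta<k)$. This is the weight of the mobiles of type $\circ$ with root label $k$ and positive white labels. Let $F_n$ be the total weight of rooted maps whose root face has degree $n$, this face being unweighted, and set $F_0=1$. Bouttier and Guitter [BG12, Sections 1.2 and 2] proved that

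$$\sum_{n\ge0}F_nz^n=\cfrac1{1-S_0z-\cfrac{R_1z^2}{1-S_1z-\cfrac{R_2z^2}{1-\cdots}}}\,,$$

where $S_k\le S$ is the weight of the mobiles of type $\diamond$ with root label $k$, positive white labels and non-negative flags. This is an identity between series in $\mathbf q$ with non-negative coefficients, so it holds for admissible weights.

By the classical theory of orthogonal polynomials [Sz], if $\nu$ is a measure on $\mathbb R$ with moments $(F_n)$, then

$$R_1R_2\cdots R_n=\min\Big\{\int P^2\,d\nu:\ P\text{ monic of degree }n\Big\}. \tag{7}$$

We will exhibit such a measure and bound its density from below. This is an elementary instance of Szegő's criterion. In what follows, $c$ and $C$ are positive constants that depend only on $\mathbf q$ and may change from line to line.

*The measure.* For $t\in[0,1]$, let $R(t)=R\,\mathbb E^\circ[t^{|\theta|}]$ and $S(t)=S\,\mathbb E^\diamond[t^{|\theta|}]$. Take a pointed map with a root face of degree $n$, and split its mobile at the black vertex of that face. The result is a closed path of length $n$, with a mobile of type $\circ$ on each down-step and a mobile of type $\diamond$ on each level step. The white vertices are the vertices of the map other than the marked one. Summing over the maps counted by $F_n$, with $V(m)$ the number of vertices, we get

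$$\sum_m w(m)\,V(m)\,t^{V(m)-1}=[z^0]\Big(z+S(t)+\frac{R(t)}z\Big)^n=\frac1\pi\int_0^\pi\big(S(t)+2\sqrt{R(t)}\cos\phi\big)^n\,d\phi .$$

Integrating over $t\in[0,1]$ gives $F_n$. So we may take $\nu=\int_0^1\nu_t\,dt$, where $\nu_t$ is the arcsine law on the interval

$$I(t)=\big[S(t)-2\sqrt{R(t)},\ S(t)+2\sqrt{R(t)}\big].$$

*A lower bound on its density.* Let $\varphi$ be the offspring generating function of the Galton–Watson tree of white vertices. Then $y=R(t)/R$ satisfies $y=t\varphi(y)$. Since $\varphi'(1)=1$, the function $(\varphi(y)-y)/(1-y)^2$ is a power series with non-negative coefficients, and its constant term is $\varphi(0)\geq 1/R$. Therefore

$$\frac{(1-y)^2}{R}\le\varphi(y)-y=(1-t)\varphi(y)\le1-t .$$

In the non-bipartite case, the root of a mobile of type $\circ$ has a flag as a grandchild with positive probability. The branching property then gives $1-y\ge c\,(1-S(t)/S)$. In all cases, the endpoints of $I(t)$ are within $C\sqrt{1-t}$ of those of $I=I(1)$.

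A point of $I$ at distance $\eta$ from the endpoints thus belongs to $I(t)$ whenever $1-t\le c\eta^2$. The density of $\nu_t$ on $I(t)$ is at least $1/(2\pi\sqrt R)$. It follows that

$$\nu(dx)\ge c\,\big((x-S)^2-4R\big)^2\,\mathbf 1_I(x)\,dx .$$

*Conclusion.* Among monic polynomials $Q$ of degree $k$, the integral $\int_{-1}^1Q^2\,dx$ is minimized by the monic Legendre polynomial. The minimum is $\frac{2}{2k+1}4^k\binom{2k}{k}^{-2}\ge c\,4^{-k}$. Since $I$ has half-length $2\sqrt R$, rescaling gives $\int_IQ^2\,dx\ge c\,R^k$.

If $P$ is monic of degree $n$, we apply this to $Q(x)=P(x)\big((x-S)^2-4R\big)$ and obtain $\int P^2\,d\nu\ge c\,R^n$. By (7),

$$\prod_{k=1}^n\mathbb P^\circ(\Delta<k)=\frac{R_1\cdots R_n}{R^n}\ge c\qquad\text{for all }n. \qquad ∎$$

## 5 Beyond criticality

### 5.1 The condensation phase: proof of Theorem 3

Let $\mathbf q$ be any bipartite weight sequence. By [BS], the maps with $n$ edges sampled proportionally to $w$ converge locally to a locally finite map $\Phi(\theta_\infty)$. The law of $\theta_\infty$ is described by a probability measure $\pi$ on $\mathbb Z_+$ with mean $\kappa\le1$.

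If $\kappa=1$, then $\theta_\infty$ is the mobile of Section 2.4 for a critical sequence of the form $(\lambda^kq_k)_{k\geq1}$, and Theorems 1 and 2 apply.

If $\kappa<1$, then $\theta_\infty$ has exactly one black vertex of infinite degree, with the following structure [BS, Section 3].

- Its neighbours are $(s_i)_{i\in\mathbb Z}$ in clockwise order, where $s_0$ is its parent. The process $X_i=\ell(s_i)-\ell(s_0)$ is a two-sided random walk whose steps equal $k$ with probability $2^{-k-2}$, for $k\ge-1$.
- A finite mobile $T_i$ is attached at each $s_i$. For $i\ne0$, these mobiles are i.i.d. and independent of $X$, up to the shift of their labels.
- In such a mobile $T$, a white vertex has $k$ children with probability $\pi_0(1-\pi_0)^k$, and a black vertex has $k$ children with probability $\pi_{k+1}/(1-\pi_0)$. The labelling is uniform.

The contour visits $\dots,T_{-1},T_0,T_1,\dots$ in this order, and successors are defined as before. We shift the labels so that $\ell(s_0)=0$.

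**Lemma 9.** *If $\kappa<1$, then $\mathbb E[\Delta(T)^2]<\infty$.*

*Proof.* The mean number of grandchildren of the root is $\mu=1-(1-\kappa)/\pi_0<1$. Let $D\ge0$ be the largest drop in label from the root to a grandchild. The labels around a black vertex of degree $k$ are read from a simple random walk bridge of length $2k$, whose range has second moment at most $Ck$. The sum of the degrees of the children of the root has mean $\kappa/\pi_0$. Hence $\|D\|_2<\infty$.

Let $\Delta_j$ be the depth of $T$ truncated after $j$ white generations. Then $\Delta_{j+1}$ is at most $D$ plus the maximum of independent copies of $\Delta_j$, one for each grandchild. Bounding the square of this maximum by the sum of the squares gives

$$\|\Delta_{j+1}\|_2\le\|D\|_2+\sqrt\mu\,\|\Delta_j\|_2 .$$

So $\|\Delta_j\|_2\le\|D\|_2/(1-\sqrt\mu)$ for all $j$, and monotone convergence concludes the proof. ∎

For $n\ge1$, define

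$$\tau_n^+=\min\{i>0:X_i=-n\},\qquad\tau_n^-=\max\{i<0:X_i\le-n\}.$$

Call $n$ *good* if $X_i-\Delta(T_i)>-n$ for all $i\ne0$ with $\tau_n^-<i<\tau_n^+$.

Put $\psi(k)=-\log\mathbb P(\Delta(T)<k)$. Lemma 9 and the inequality $\mathbb P(\Delta(T)=0)>0$ show that $\sum_kk\psi(k)<\infty$. A centred walk with finite variance visits a level $k\geq1$ at most $Ck$ times on average before entering $(-\infty,0]$, whatever its starting point [Sp]. By Jensen's inequality,

$$\mathbb P(n\text{ is good})=\mathbb E\exp\Big(-\sum_{\tau_n^-<i<\tau_n^+,\ i\ne0}\psi(X_i+n)\Big)\ge\exp\Big(-2C\sum_{k\geq1}k\psi(k)\Big)>0 .$$

This bound does not depend on $n$, so with positive probability there are infinitely many good $n$. That event is invariant under finite permutations of the i.i.d. vectors

$$\big(X_i-X_{i-1},\ \Delta(T_i),\ X_{-i}-X_{1-i},\ \Delta(T_{-i})\big),\qquad i\ge1 .$$

By the Hewitt–Savage law, it has probability one.

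Let $n>\Delta(T_0)$ be good. Let $V_n$ be the set of white vertices of the mobiles $T_i$ with $\tau_n^-<i<\tau_n^+$, and let $p_n=s_{\tau_n^+}$. The corners of $V_n$ form an interval on which all labels exceed $-n$. This interval is followed by a corner of $p_n$, which has label $-n$, and it is preceded by a corner with label at most $-n$. Hence every arc leaving $V_n$ ends at $p_n$, and no arc drawn from a corner outside $V_n$ ends in $V_n$. Every path from $V_n$ to its complement therefore visits $p_n$.

This applies in particular to geodesic rays, and to the chain of successors of any $u\in V_n$. The latter shows that $d(u,p_n)=\ell(u)-\ell(p_n)$. So

$$d(u,z)=\ell(u)-\ell(p_n)+d(p_n,z)\qquad\text{for all }u\in V_n,\ z\notin V_n .$$

The finite sets $V_n$ increase to the whole vertex set, and both assertions of Theorem 3 follow. ∎

### 5.2 Hyperbolic maps

The spatial Markov property alone does not imply that the limit in $(*)$ exists. To see this, we use a standard drift argument (compare [KL]).

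Consider an infinite, locally finite random graph that is stationary and reversible for the simple random walk $(Y_n)$. Suppose that $\beta(u,v)=\lim_{z\to\infty}(d(u,z)-d(v,z))$ exists almost surely for all $u,v$. Reversibility gives $\mathbb E\,\beta(Y_0,Y_1)=0$. Since $Y_n\to\infty$ in probability, stationarity and dominated convergence yield

$$\mathbb E\,d(Y_0,Y_n)-\mathbb E\,d(Y_0,Y_{n-1})=\mathbb E\big[d(Y_0,Y_n)-d(Y_1,Y_n)\big]\longrightarrow0 .$$

So the walk has zero speed. The Markovian hyperbolic triangulations of Curien [Cu] are stationary and reversible, and the walk on them has positive speed. With positive probability, they therefore have more than one horofunction.
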